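\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\slt}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\emp}{\varnothing}
\newcommand{\lc}[2]{{}^{#1}{#2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title[Overgroups of subsystem subgroups]{Overgroups of subsystem subgroups.\\ The case of long roots}
\author{Claude}
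\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be an arbitrary commutative ring, $\Phi$ an irreducible root system, and $\Delta$ a subsystem of long roots without components of type $A_1$. We show that every overgroup $H$ of $E(\Delta,R)$ in the Chevalley group $G(\Phi,R)$ has a unique level $\sigma$ such that the elementary group $E(\sigma)$ is subnormal in $H$. Sandwich classification, $E(\sigma)\le H\le N_{G(\Phi,R)}(E(\sigma))$, holds if and only if no component of $\Delta$ is conjugate to a subsystem of $\Delta^\perp$. For simply laced $\Phi$ this leads to the complete list of subsystems for which sandwich classification holds over all commutative rings. The result covers the Levi subgroups $A_5\le E_6$, $D_6\le E_7$, $E_7\le E_8$, and also $A_2\le G_2$ and $A_2,D_4,B_4\le F_4$.
\end{abstract}

\maketitle

\section{Introduction}

Aschbacher's theorem \cite{Asch} organises the maximal subgroups of finite classical groups around a few geometric classes. N.~Vavilov proposed to study the analogues of these classes in Chevalley groups over rings, where the question of maximality is replaced by the description of all overgroups. We deal with one of these classes, the subsystem subgroups $E(\Delta,R)\le G(\Phi,R)$.

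In classical groups these are block-diagonal subgroups. When all the blocks are large enough, their overgroups are known from the work of Borevich and Vavilov \cite{BV}, Vavilov \cite{VavMIAN} and Shchegolev \cite{Sch}. For exceptional groups, Vavilov and Shchegolev \cite{VSch} computed the levels and formulated conjectures. They assumed that no root is orthogonal to $\Delta$, that $2\in R^*$ for $F_4$, and that $6\in R^*$ for $G_2$.

We use the following form of the expected answer (compare \cite{NS}). Let $D$ be a subgroup of a group $G$. An overgroup $F$ of $D$ is \emph{$D$-full} if the normal closure of $D$ in $F$ equals $F$. The overgroups of $D$ admit \emph{sandwich classification} if each of them satisfies
$$
F\le H\le N_G(F)
$$
for some $D$-full $F$. Such an $F$ must be the normal closure of $D$ in $H$, so different sandwiches are disjoint. To make the answer explicit, one also has to list the $D$-full subgroups.

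Gvozdevsky \cite{GLevi} obtained such a classification for the three embeddings $A_{l-1}\le D_l$ ($l\ge5$), $D_5\le E_6$ and $E_6\le E_7$. Here we obtain it, over any commutative ring and for any $\Phi$, for all nonempty subsystems that satisfy two conditions.
\begin{itemize}
\item[$(*)$] All roots of $\Delta$ are long, and $\Delta$ has no irreducible components of type $A_1$.
\item[$(**)$] No element of $W(\Phi)$ maps an irreducible component of $\Delta$ into $\Delta^\perp$.
\end{itemize}
In a simply laced system all roots count as long, and $\Delta^\perp$ is the set of roots orthogonal to $\Delta$. For simply laced $\Phi$ we show that both conditions are also necessary. Under $(*)$ alone the classification survives with normality replaced by subnormality of depth two. In particular, it applies to every subgroup of $G(\Phi,R)$ that contains a single long root $E(A_2,R)$. The statements are given in \S\ref{secmain}.

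The closest earlier results are the three sequels to \cite{GLevi}.
\begin{itemize}
\item In \cite{G2A1} a weak form of the classification is proved for a large class of subsystems of simply laced systems. The levels are nets of ideals, and the normaliser is replaced by the stabiliser of a Lie subalgebra.
\item In \cite{GNon} the weak form is extended to almost all subsystems of simply laced systems with $\Delta^\perp=\emp$. The levels become collections of submodules. For some pairs $(\Phi,\Delta)$ the residue field $\F_2$ is excluded.
\item In \cite{GIn} it is proved that, for nets of ideals and in the absence of components $A_1$, the elementary group is normal in the stabiliser.
\end{itemize}
Under $(*)$ we go beyond these papers in four respects. The system $\Phi$ need not be simply laced, $\Delta^\perp$ need not be empty, normality is proved for all levels, and nothing is assumed about $R$. The condition $\Delta^\perp=\emp$ was imposed in \cite{GNon} because otherwise the lattice of overgroups contains the subgroup lattice of $\SL(2,R)$. This does not contradict our theorem: that lattice lies inside a single sandwich, and we do not study the quotients $N_G(F)/F$. Our method gives nothing for subsystems with no long $A_2$, such as $8A_1\le E_8$ or $C_3\le F_4$. In particular, it does not replace the weak classification of \cite{G2A1,GNon} for subsystems with components $A_1$.

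We borrow several ideas. The way to get into a parabolic subgroup is the $A_2$-proof of Vavilov and Gavrilovich \cite{VG}, also used in \cite{GLevi,GNon}. Tandems, and the use of the Chevalley algebra to bound an overgroup, come from \cite{G2A1}. Levels made of submodules come from \cite{GNon}. What we add is, first, that the whole extraction can be carried out with one subsystem $A_2$, directly over $R$. Second, a commutator identity (Lemma~\ref{A2}(2)) yields normality from the same computation. Third, a small change in the definition of the elementary group takes care of $\F_2$.

\section{Basic notation}

\subsection{Root systems and Chevalley groups}
Throughout, $R$ is a commutative ring with $1$, and $\Phi$ is a reduced irreducible root system with $(\alpha,\alpha)=2$ for long roots. Thus
\begin{equation}\label{long}
(\gamma,\alpha)\in\{0,\pm1\}\quad\text{if $\alpha$ is long and }\gamma\in\Phi\sm\{\pm\alpha\}.
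\end{equation}
A subsystem is a nonempty closed symmetric subset of $\Phi$. The Chevalley group $G(\Phi,R)$ may have any weight lattice. Its root subgroups are $X_\gamma=\{x_\gamma(t)\colon t\in R\}$, and $w_\gamma=x_\gamma(1)x_{-\gamma}(-1)x_\gamma(1)$. For a subsystem $\Delta$ we put
$$
D=E(\Delta,R)=\langle X_\alpha\colon\alpha\in\Delta\rangle .
$$
An \emph{overgroup} is a group $H$ with $D\le H\le G(\Phi,R)$.

\subsection{Group theoretic notation}
We write $\lc gx=gxg^{-1}$ and $[g,x]=gxg^{-1}x^{-1}$. The normal closure of $D$ in $H$ is $D^H$.

\begin{lem}\label{full}
Let $F\le H$ be $D$-full, and let $K\ge D$ be subnormal in $H$. Then $F\le K$.
\end{lem}
\begin{proof}
Let $K=K_0\unlhd\dots\unlhd K_n=H$. If $F\le K_{i+1}$, then $F=D^F\le K_i$.
\end{proof}

\subsection{The Chevalley algebra}
Let $L=L(\Phi,R)$ be the Lie algebra over $R$ with a Chevalley basis $\{e_\gamma,h_i\}$, and let $h_\gamma=[e_\gamma,e_{-\gamma}]$. This is the Lie algebra of the simply connected group. The group $G(\Phi,R)$ acts on it by automorphisms $v\mapsto\lc gv$.

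Let $f$ be the multiple of the Killing form with $f(e_\alpha,e_{-\alpha})=1$ for long $\alpha$. The numbers $f(e_\gamma,e_{-\gamma})=2/(\gamma,\gamma)$ and $f(h_\gamma,h_\delta)=(\gamma^\vee,\delta^\vee)$ are integers. So $f$ is an invariant symmetric form on $L$ for every $R$. For long $\alpha$, the coefficient of $e_{-\alpha}$ in $v$ is $f(v,e_\alpha)$.

\subsection{Affine schemes}\label{generic}
The coordinate ring $\Z[G]$ of the scheme $G(\Phi,-)$ is a domain of characteristic zero, and every $g\in G(\Phi,R)$ is a specialisation of the generic element of $G(\Phi,\Z[G])$; see \cite{Step} for this method. Consider an identity between polynomial expressions in $g$ and finitely many scalars, or the claim that such an expression lies in a given closed subscheme. It holds over all rings once it holds over fields of characteristic zero. Over such a field we may use exponentials of nilpotent elements of $L$, and $\lc g{\exp(v)}=\exp(\lc gv)$.

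\subsection{Tandems}
Following \cite{G2A1}, but keeping the whole one-parameter subgroup, we call a pair $(y,Y)$ a \emph{tandem} if
$$
y=\lc g{(\xi e_\delta)},\qquad Y(t)=\lc g{x_\delta(\xi t)}\quad(t\in R)
$$
for some $g\in G(\Phi,R)$, $\xi\in R$ and long root $\delta$. The tandem \emph{lies in} $H$ if $Y(R)\le H$. The group $H$ acts on the set of tandems lying in it. For all $v\in L$ we have
\begin{equation}\label{act}
[y,[y,v]]=-2f(y,v)y,\qquad \lc{Y(t)}v=v+t[y,v]-t^2f(y,v)y .
\end{equation}
For $g=1$ this is read off the Chevalley basis, and the general case follows by conjugation.

\section{Combinatorial lemmas}

From here to the end of \S\ref{secfinish} the subsystem $\Delta$ satisfies $(*)$, unless stated otherwise. Then every root of $\Delta$ lies in a subsystem $A\sub\Delta$ of type $A_2$.

\subsection{Weights}
Let $\Lambda$ be the set of nonzero orthogonal projections of the roots of $\Phi$ to the span of $\Delta$. Projection defines a grading
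$$
L=L_0\oplus\bigoplus_{\lambda\in\Lambda}L_\lambda .
$$
We write $v_\lambda$ for the components of $v\in L$, and put $L_\lambda=0$ for $\lambda\notin\Lambda\cup\{0\}$.

\begin{lem}\label{weights}
We have $L_\alpha=Re_\alpha$ for $\alpha\in\Delta$, and $(\lambda,\alpha)\in\{0,\pm1\}$ for $\lambda\in\Lambda\sm\Delta$, $\alpha\in\Delta$. If $\lambda\in\Lambda$, then $2\lambda\notin\Lambda$.
\end{lem}
\begin{proof}
The first two claims follow from \eqref{long}. The inner products of $2\lambda$ with the roots of $\Delta$ are even and not all zero. So $2\lambda\in\Lambda$ would force $2\lambda\in\Delta$. But each root of $\Delta$ has inner product $-1$ with another one.
\end{proof}

Hence root subgroups with the same projection $\lambda\ne0$ commute, and
$$
x_\lambda\Big(\sum a_\gamma e_\gamma\Big)=\prod x_\gamma(a_\gamma)
$$
defines a homomorphism $x_\lambda\colon L_\lambda\to G(\Phi,R)$. In characteristic zero it is the exponential. Let $\lambda\in\Lambda\sm\Delta$, $a\in L_\lambda$ and $\alpha\in\Delta$. By \eqref{long}, the $\alpha$-string through a root outside $\Delta$ has at most two elements. This gives the following relations.
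\begin{itemize}
\item[(R1)] If $(\lambda,\alpha)\ge0$, then $[e_\alpha,a]=0$, and $x_\lambda(a)$ fixes $e_\alpha$ and commutes with $X_\alpha$.
\item[(R2)] If $(\lambda,\alpha)=-1$, then $[e_{-\alpha},[e_\alpha,a]]=a$ and $\lc{w_\alpha}{x_\lambda(a)}=x_{\lambda+\alpha}([e_\alpha,a])$.
\end{itemize}

\subsection{Subsystems of type $A_2$}\label{numbering}
Let $A\sub\Delta$ have type $A_2$. Write $A=\{\eps_i-\eps_j\}$ with $\eps_1+\eps_2+\eps_3=0$. There is a homomorphism $\SL(3,-)\to G(\Phi,-)$ under which the matrix units correspond to elements $e_{ij}=\pm e_{\eps_i-\eps_j}$. We call these data a \emph{numbering} of $A$, and write $x_{ij}(t)$ and $X_{ij}$ for the corresponding root elements and subgroups. Other numberings are obtained by permuting the indices and by replacing $\eps_i,e_{ij}$ with $-\eps_i,-e_{ji}$.

By Lemma~\ref{weights} applied to $A$, the weights of $L$ with respect to $A$ are among $0$, the roots of $A$, and the six vectors $\pm\eps_i$. We call the latter \emph{short weights}. Changes of numbering act transitively on the pairs $(\mu,\alpha)$, where $\mu$ is a short weight, $\alpha\in A$, and $(\mu,\alpha)=-1$. Put $\deg\nu=(\nu,2\eps_1-\eps_2-\eps_3)$. The weights of positive degree are
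$$
-\eps_2,\ -\eps_3\ \ (\text{degree }1),\qquad \eps_1\ \ (\text{degree }2),\qquad \eps_1-\eps_2,\ \eps_1-\eps_3\ \ (\text{degree }3).
$$

\subsection{Invariant submodules}
The first item below is a variant of a lemma of \cite{GNon}.

\begin{lem}\label{graded}
Let $M\le L$ be a $D$-invariant submodule containing $e_\alpha$ for all $\alpha\in\Delta$.
\begin{enumerate}
\item The module $M$ is graded, and $[e_\alpha,M]\sub M$ for $\alpha\in\Delta$.
\item Let $\lambda\in\Lambda$ and $a\in L_\lambda$. If $M$ is invariant under $\lc{x_\lambda(a)}D$, then $a\in M$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{act}, $[e_\alpha,M]\sub M$. So $M$ contains the span $M_0$ of all $e_\alpha,h_\alpha$ with $\alpha\in\Delta$. The operator $p_\alpha=\ad e_{-\alpha}\ad e_\alpha$ acts on the $\lambda$-component of $L/M_0$ as $1$ if $(\lambda,\alpha)=-1$, and as $0$ otherwise. A weight $\lambda\notin\Delta$ is determined by the set of $\alpha$ with $(\lambda,\alpha)=-1$. Hence the projections of $L/M_0$ onto its components are products of operators $p_\alpha$ and $1-p_\alpha$, and they preserve $M/M_0$.

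(2) We may assume that $\lambda\notin\Delta$. Choose $A\sub\Delta$ not orthogonal to $\lambda$, numbered so that $\lambda$ projects to $\eps_1$. Put $g=x_\lambda(a)$. By (R1), the element $\lc g{x_{21}(1)}$ takes $e_{32}$ to $e_{32}-\lc g{e_{31}}$. So $M$ contains $\lc g{e_{31}}$ and its component $[a,e_{31}]$. By (R2) it contains $a$.
\end{proof}

\section{Levels}

For $\lambda\in\Lambda\sm\Delta$, $a\in L_\lambda$ and $\alpha\in\Delta$, let $q_\alpha(a)$ be the component of weight $\alpha+2\lambda$ of $\lc{x_\lambda(a)}{e_\alpha}$. The map $q_\alpha$ is quadratic, and $2q_\alpha(a)=[a,[a,e_\alpha]]$.

A \emph{level} is a collection $\sigma$ of $R$-submodules $\sigma_\lambda\le L_\lambda$, $\lambda\ne0$, such that
\begin{itemize}
\item[(L1)] $\sigma_\alpha=L_\alpha$ for $\alpha\in\Delta$;
\item[(L2)] $[\sigma_\lambda,\sigma_\mu]\sub\sigma_{\lambda+\mu}$ whenever $\lambda+\mu\ne0$;
\item[(L3)] $q_\alpha(\sigma_\lambda)\sub\sigma_{\alpha+2\lambda}$ for $\lambda\in\Lambda\sm\Delta$ and $\alpha\in\Delta$.
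\end{itemize}
If $2\in R^*$, then (L3) follows from the other two conditions. We put
\begin{gather*}
\Gamma(\sigma)=\langle x_\lambda(a)\colon\lambda\in\Lambda,\ a\in\sigma_\lambda\rangle,\qquad E(\sigma)=D^{\Gamma(\sigma)},\\
L(\sigma)=\sum_{\lambda\in\Lambda}\big(\sigma_\lambda+[\sigma_\lambda,\sigma_{-\lambda}]\big).
\end{gather*}
The groups $E(\sigma)$ and $\Gamma(\sigma)$ can differ only if $\Delta$ has a component $A_2$ and $R$ has a residue field $\F_2$ (Proposition~\ref{EGamma}). For an overgroup $H$ we put
$$
\lev(H)_\lambda=\{a\in L_\lambda\colon\lc{x_\lambda(a)}D\le H\}.
$$
We shall see in \S\ref{seclevel} that this is a level. Until then it is only a collection of sets, for which the definitions of $\Gamma(\sigma)$ and $E(\sigma)$ still make sense.

\begin{lem}\label{Lsigma}
Let $\sigma$ be a level.
\begin{enumerate}
\item $L(\sigma)$ is a Lie subalgebra invariant under $\Gamma(\sigma)$.
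\item $L(\sigma)$ is spanned by the elements $\lc g{e_\alpha}$ with $g\in E(\sigma)$ and $\alpha\in\Delta$.
\item If $E(\sigma)\le H\le\Stab_{G(\Phi,R)}(L(\sigma))$, then $\lev(H)=\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $z\in[\sigma_\lambda,\sigma_{-\lambda}]$. The inclusion $[z,\sigma_\mu]\sub\sigma_\mu$ is trivial for $\mu\in\Delta$, and follows from (L2) and the Jacobi identity for $\mu\ne\pm\lambda$. For $\mu=\pm\lambda\notin\Delta$, choose $\alpha\in\Delta$ with $(\mu,\alpha)=1$. Then $\sigma_\mu=[e_\alpha,\sigma_{\mu-\alpha}]$ by (R2), and $\mu-\alpha\ne\pm\lambda$ by Lemma~\ref{weights}. So the inclusion follows from the previous cases. Hence $L(\sigma)$ is a subalgebra, and it is $D$-invariant by \eqref{act}.

Now let $g=x_\lambda(a)$ with $\lambda\notin\Delta$ and $a\in\sigma_\lambda$. Choose $A\sub\Delta$, numbered so that $\lambda$ projects to $\eps_1$. Let $v\in L(\sigma)$ be homogeneous of weight $\nu$ with respect to $A$. Then
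$$
\lc gv=v+[a,v]+\sum_{k\ge2}v^{(k)},
$$
where $v^{(k)}$ has weight $\nu+k\eps_1$. Terms of degree at least $3$ lie in $Re_{12}+Re_{13}\le L(\sigma)$. So it remains to consider $v^{(2)}$ for $\deg\nu\in\{-3,-2\}$. If $\deg\nu=-3$, then $\nu\in A$, and (L3) applies. If $\nu=-\eps_1$, then $v=[e_{21},v']$, where $v'=[e_{12},v]\in L(\sigma)$ has weight $-\eps_2$. By the cases already treated, $\lc gv=[\lc g{e_{21}},\lc g{v'}]\in L(\sigma)$.

(2) The span of these elements lies in $L(\sigma)$ by (1). It is a subalgebra by \eqref{act}, and it contains every $\sigma_\lambda$ by Lemma~\ref{graded}(2).

(3) We have $\sigma_\lambda\sub\lev(H)_\lambda$ by the definition of $E(\sigma)$. For the reverse inclusion, apply Lemma~\ref{graded}(2) to $M=L(\sigma)$.
\end{proof}

\section{The statement of the main results}\label{secmain}

\begin{thm}\label{sandwich}
Let $\Phi$ be an irreducible root system, $\Delta$ a subsystem satisfying $(*)$ and $(**)$, and $R$ a commutative ring. Then for every group $H$ with $E(\Delta,R)\le H\le G(\Phi,R)$ there is a unique level $\sigma$ such that
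$$
E(\sigma)\le H\le N_{G(\Phi,R)}(E(\sigma)).
$$
\end{thm}

The next two theorems do not require $(**)$.

\begin{thm}\label{subnormal}
Let $\Delta$ satisfy $(*)$. The map $\sigma\mapsto E(\sigma)$ is a bijection from the set of levels onto the set of $D$-full overgroups. For every overgroup $H$ there is a unique level $\sigma$ such that $E(\sigma)$ is a subnormal subgroup of $H$. It equals $\lev(H)$, and
$$
E(\sigma)\unlhd D^H\unlhd H .
$$
\end{thm}

\begin{thm}\label{normaliser}
Let $\Delta$ satisfy $(*)$. Then for every level $\sigma$
$$
N_{G(\Phi,R)}(E(\sigma))=\Stab_{G(\Phi,R)}(L(\sigma)).
$$
\end{thm}

The hypotheses of Theorem~\ref{sandwich} are sharp in the following sense.

\begin{thm}\label{sharp}
The overgroups of $E(\Delta,R)$ do not admit sandwich classification in either of the following cases:
\begin{enumerate}
\item $\Delta$ satisfies $(*)$ but not $(**)$, and $R$ is any nonzero ring;
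\item $\Delta$ is any subsystem with a component of type $A_1$, and $R=\Z[4i]\sub\CC$.
\end{enumerate}
\end{thm}

\begin{cor}
Let $\Delta$ be any subsystem of a simply laced system $\Phi$. The overgroups of $E(\Delta,R)$ in $G(\Phi,R)$ admit sandwich classification for all commutative rings $R$ if and only if $\Delta$ satisfies $(*)$ and $(**)$.
\end{cor}

\section{Extraction from a unipotent radical}\label{secU}

In this section and the next, $\Delta$ has type $A_2$, $H$ is an overgroup, and $\sigma=\lev(H)$.

Fix a numbering. Let $P$ be the parabolic subgroup defined by the roots whose projections have nonnegative degree, and let $U$ be its unipotent radical. Every $u\in U$ is uniquely written as
\begin{equation}\label{uform}
u=z\,x_{-\eps_2}(b_2)\,x_{-\eps_3}(b_3)\,x_{\eps_1}(a),\qquad z\in X_{12}X_{13}.
\end{equation}
The maps $\pi_j(u)=b_j$ are homomorphisms. Their common kernel $U_2$ is normal in $P$. The groups $X_{23}$ and $X_{32}$ act on $U/U_2\cong L_{-\eps_2}\oplus L_{-\eps_3}$ as they do on $L$.

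\begin{lem}\label{Uextr}
For every short weight $\mu$ the set $\sigma_\mu$ is a submodule, and $[e_\alpha,\sigma_\mu]=\sigma_{\mu+\alpha}$ if $(\mu,\alpha)=-1$. Moreover, $\sigma_{-\eps_j}=\pi_j(H\cap U)$ for $j=2,3$.
\end{lem}
\begin{proof}
The set of $g$ with $\lc gD\le H$ is stable under conjugation by $D$. So (R2) gives $[e_\alpha,\sigma_\mu]=\sigma_{\mu+\alpha}$.

Let $u\in H\cap U$, $b=\pi_2(u)$ and $r\in R$. The element $u'=[x_{23}(r),u]\in H\cap U$ has $\pi_2(u')=0$ and $\pi_3(u')=b'=r[e_{23},b]$. Thus $x_{-\eps_3}(b')x_{\eps_1}(a)\in H$ for some $a$. The second factor commutes with $X_{32}$, so $x_{-\eps_3}(b')$ conjugates $X_{32}$ into $H$. It commutes with $w_{\eps_1-\eps_2}$, so it also conjugates $X_{31}$ into $H$. It commutes with the other four root subgroups of $D$. Hence $b'\in\sigma_{-\eps_3}$, and so $rb\in\sigma_{-\eps_2}$.

Conversely, let $b\in\sigma_{-\eps_2}$. Then $c=[e_{23},b]\in\sigma_{-\eps_3}$. So the element $[x_{32}(1),x_{-\eps_3}(c)]$ lies in $H\cap U$, and $\pi_2$ maps it to $[e_{32},c]=b$.

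Thus $\sigma_{-\eps_2}=\pi_2(H\cap U)$ is an additive subgroup stable under multiplication by $R$. The remaining claims follow by changing the numbering.
\end{proof}

\begin{lem}\label{EA2}
\begin{enumerate}
\item The group $E(\sigma)$ is contained in $H$ and is $D$-full.
\item $[\Gamma(\sigma),\Gamma(\sigma)]\le E(\sigma)$.
\item $H\cap U\le\Gamma(\sigma)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F$ be generated by the groups $\lc{x_\mu(b)}D$, where $\mu$ is short and $b\in\sigma_\mu$. Then $D\le F\le H\cap E(\sigma)$. For a short weight $\nu$ and $c\in\sigma_\nu$ we have
\begin{equation}\label{move}
\lc w{x_\nu(c)}\in F\,x_\nu(c)\qquad\text{for all }w\in D.
\end{equation}
Also, the Chevalley commutator formula gives
\begin{equation}\label{heis}
[x_{-\eps_3}(L_{-\eps_3}),x_{\eps_1}(L_{\eps_1})]\le X_{13}.
\end{equation}

(1) To prove $F=E(\sigma)$, we show that $x_\nu(c)$ normalises $F$. It suffices to check that $g=x_\nu(c)x_\mu(b)$ conjugates every $X_\alpha$, $\alpha\in\Delta$, into $F$. For $(\mu,\alpha)\ge0$ this follows from (R1). Otherwise choose the numbering so that $\mu=\eps_1$ and $X_\alpha=X_{21}$. By \eqref{move} and (R2), we may replace $\nu$ by any weight in its $W(\Delta)$-orbit. So assume that $\nu=\eps_1$ or $\nu=-\eps_3$. In the first case $g=x_\mu(b+c)$, and $b+c\in\sigma_\mu$. In the second case $g\in X_{13}\,x_\mu(b)x_\nu(c)$ by \eqref{heis}, and $x_\nu(c)$ commutes with $X_{21}$. In both cases $\lc g{X_{21}}\le F$.

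Next, for $g=x_{\eps_1}(b)$ with $b\in\sigma_{\eps_1}$, the group $D^F\cap\lc gD$ is normal in $\lc gD$ and contains $\lc g{X_{12}}=X_{12}$. Since $D$ is the normal closure of $X_{12}$, we get $\lc gD\le D^F$. This holds for every numbering, so $D^F=F$.

(2) By \eqref{move}, the quotient $\Gamma(\sigma)/F$ is generated by the images of the abelian groups $x_{\eps_1}(\sigma_{\eps_1})$ and $x_{-\eps_3}(\sigma_{-\eps_3})$. These images commute by \eqref{heis}.

(3) Write $u\in H\cap U$ as in \eqref{uform}. By Lemma~\ref{Uextr}, $u=g\,x_{\eps_1}(a)$ with $g\in\Gamma(\sigma)$. Then $x_{\eps_1}(-a)=u^{-1}g$ conjugates $D$ into $u^{-1}E(\sigma)u\le H$. Hence $a\in\sigma_{\eps_1}$.
\end{proof}

\section{An $A_2$-proof}\label{secA2}

The element $p(r)$ below is chosen as in \cite{VG,GLevi}. The bracket computation in the second item is a standard one for extremal elements of Lie algebras; see \cite{CSUW}.

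\begin{lem}\label{A2}
Let $(y,Y)$ be a tandem and $r\in R$. Put $c_{ij}=f(y,e_{ij})$ and
$$
p(r)=x_{12}(rc_{13})x_{13}(-rc_{12}),\quad p'(r)=x_{23}(rc_{13})x_{13}(-rc_{23}),\quad d=x_{21}(c_{12})x_{31}(c_{13}).
$$
\begin{enumerate}
\item The element $u(r)=\big(\lc d{p(r)}\big)^{-1}\cdot\lc{Y(1)}{p(r)}$ lies in $U$, and $\pi_2(u(r))=rc_{13}[y_{-\eps_1},e_{12}]$.
\item $\big[[Y(1),p(r)],\,[Y(1),p'(1)]\big]=Y(-rc_{13}^3)$.
\end{enumerate}
\end{lem}
\begin{proof}
By \S\ref{generic} we may assume that $R$ is a field of characteristic zero. Put
$$
e=c_{13}e_{12}-c_{12}e_{13},\qquad e'=c_{13}e_{23}-c_{23}e_{13}.
$$
Then $p(r)=\exp(re)$, $p'(r)=\exp(re')$, and $f(y,e)=f(y,e')=0$. By \eqref{act},
$$
\lc{Y(1)}{p(r)}=\exp\big(r(e+[y,e])\big).
$$

(1) The part of $y$ of degree $-3$ is $a=c_{12}e_{21}+c_{13}e_{31}$, and $d=\exp(a)$. As $3\times3$ matrices, $a$ and $e$ satisfy $a^2=e^2=ea=0$. Hence $\lc de=e+n$, where $n=[a,e]=ae$. The matrix $n$ is traceless, and its first row and first column vanish. So it lies in the subalgebra generated by $e_{23}$ and $e_{32}$, and $[n,y_{-\eps_1}]=0$ by (R1). Also $[n,e]=0$. Therefore $n$ commutes with $v=[y_{-\eps_1},e]$.

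The elements $n$ and $v$ have degrees $0$ and $1$, and $e+[y,e]\equiv n+v$ modulo terms of degree at least $2$. So $\lc d{p(r)}$ and $\lc{Y(1)}{p(r)}$ lie in $P$. Their images in $P/U_2$ are $\exp(rn)$ and $\exp(rn+rv)=\exp(rn)\exp(rv)$. Thus $u(r)\in\exp(rv)U_2$, and the component of $v$ of weight $-\eps_2$ is $c_{13}[y_{-\eps_1},e_{12}]$.

(2) Put $z=[y,e]$ and $z'=[y,e']$. The matrix $e$ is zero or conjugate to $e_{13}$, so \eqref{act} gives $[e,z]=2f(e,y)e=0$. Hence $[Y(1),p(r)]=\exp(rz)$. Similarly, $[Y(1),p'(1)]=\exp(z')$.

Let $y=\lc g{(\xi e_\delta)}$. Since $f(y,e)=f(y,e')=0$, the elements $\lc{g^{-1}}z$ and $\lc{g^{-1}}{z'}$ lie in the span of the $e_\gamma$ with $(\gamma,\delta)>0$. This span is the Lie algebra of a unipotent group of class at most two. Therefore $[\exp(rz),\exp(z')]=\exp(r[z,z'])$. Finally, $(\ad y)^2$ kills $e$ and $e'$, so
$$
2[z,z']=(\ad y)^2[e,e']=-2f(y,[e,e'])\,y=-2f(y,c_{13}^2e_{13})\,y=-2c_{13}^3\,y.\qedhere
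$$
\end{proof}

\begin{cor}\label{A2cor}
Let $(y,Y)$ be a tandem lying in $H$, let $\alpha\in\Delta$, and let $s=f(y,e_\alpha)$. Then
\begin{enumerate}
\item $sy_\mu\in\sigma_\mu$ for every short weight $\mu$ with $(\mu,\alpha)=-1$;
\item $Y(s^3R)\le E(\sigma)$.
\end{enumerate}
\end{cor}
\begin{proof}
Choose the numbering so that $\alpha=\eps_1-\eps_3$ and $\mu=-\eps_1$. Then $s=\pm c_{13}$. Since $u(r)\in H\cap U$, the first claim follows from Lemma~\ref{Uextr}.

By Lemma~\ref{EA2}(3), we have $[Y(1),p(r)]=\lc d{p(r)}\,u(r)\,p(r)^{-1}\in\Gamma(\sigma)$. The element $p'(r)$ is the element $p(r)$ for the numbering $\tilde\eps_i=-\eps_{4-i}$, $\tilde e_{ij}=-e_{4-j,4-i}$. So $[Y(1),p'(1)]\in\Gamma(\sigma)$ as well. Now apply Lemmas~\ref{A2}(2) and~\ref{EA2}(2).
\end{proof}

Next we remove the factor $s$ from the first claim.

\begin{prop}\label{extraction}
If a tandem $(y,Y)$ lies in $H$, then $y_\mu\in\sigma_\mu$ for every short weight $\mu$.
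\end{prop}
\begin{proof}
It suffices to treat $\mu=\eps_i$. The maps $\ad e_{21}$ and $\ad e_{31}$ identify $L_{\eps_1}$ with $L_{\eps_2}$ and $L_{\eps_3}$, and by Lemma~\ref{Uextr} they identify the submodules $\sigma_{\eps_i}$. So $\bigoplus_iL_{\eps_i}$ becomes the module of columns of height $3$ with entries in $L_{\eps_1}$. The elementary group $E(3,R)$ acts on it by matrix multiplication. The projection of $L$ onto this module is equivariant, since the $\eps_i$ are the only weights congruent to $\eps_1$ modulo $\Z\Delta$.

Fix a maximal ideal $\m$, and put $k=R/\m$. Let $v=v(y)=(v_1,v_2,v_3)^T$ be the image of $y$ in $Q^3$, where $Q=(L_{\eps_1}/\sigma_{\eps_1})_\m$. We must show that $v=0$. Choose a matrix $C$ such that $f(y,e)=\tr(Ce)$ for all $e\in\slt_3(R)$. A bar denotes reduction modulo $\m$.

By Corollary~\ref{A2cor}(1), $f(y,e_{13})v_3=0$. Applying this to $\lc{g^{-1}}y$, where $g\in E(3,R)$, we get
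\begin{equation}\label{rel}
(bCa)\cdot bv=0,
\end{equation}
where $a$ is the first column of $g$ and $b$ is the third row of $g^{-1}$.

\textbf{Case 1.} $f(y,\slt_3(R))\not\sub\m$, that is, $\bar C$ is not scalar.

Let $\bar b\in k^3$ be a nonzero row that is not a left eigenvector of $\bar C$. There is a column $\bar a$ with $\bar b\bar a=0$ and $\bar b\bar C\bar a\ne0$. This pair comes from a matrix in $\SL(3,k)$, which lifts to $E(3,R)$. By \eqref{rel}, $bv=0$ for some lift $b$ of $\bar b$.

The rows that are not eigenvectors span $k^3$. Indeed, otherwise they lie in a plane, which in suitable coordinates consists of the rows $(0,*,*)$. Then $(1,0,0)$, $(1,1,0)$, $(1,0,1)$ and $(1,1,1)$ are eigenvectors. Any three of them are independent, so $\bar C$ is scalar, contrary to assumption. Hence $v$ is killed by a matrix invertible over $R_\m$, and $v=0$.

\textbf{Case 2.} $f(y,\slt_3(R))\sub\m$.

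For $i\ne j$, the element
$$
y'=\lc{Y(1)}{e_{ij}}=e_{ij}-[e_{ij},y]-c_{ij}y,\qquad c_{ij}=f(y,e_{ij})\in\m,
$$
belongs to a tandem lying in $H$. We have
$$
f(y',e_{ji})=1+f(y,[e_{ij},e_{ji}])-c_{ij}c_{ji}\notin\m .
$$
By Case 1, $v(y')=0$. The $i$th entry of this equality reads $v_j=-c_{ij}v_i$. Exchanging $i$ and $j$, we obtain $(1-c_{ij}c_{ji})v_j=0$. Hence $v_j=0$.
\end{proof}

\section{Level computation}\label{seclevel}

We return to an arbitrary $\Delta$ satisfying $(*)$. Let $H$ be an overgroup and $\sigma=\lev(H)$. For each $A\sub\Delta$ of type $A_2$, the results of \S\S\ref{secU}--\ref{secA2} apply to $H$ as an overgroup of $E(A,R)$. We denote the corresponding objects by $L^A_\mu$, $x^A_\mu$, $\sigma^A$, $\Gamma_A=\Gamma(\sigma^A)$ and $E_A=E(\sigma^A)$.

\begin{prop}\label{level}
\begin{enumerate}
\item The collection $\sigma$ is a level, and $y\in L(\sigma)+L_0$ for every tandem $(y,Y)$ lying in $H$.
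\item The group $E(\sigma)$ is generated by the groups $E_A$. It is contained in $H$ and is $D$-full.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $M$ be the span of the elements $y$ of all tandems lying in $H$. It is $H$-invariant and contains every $e_\alpha$, $\alpha\in\Delta$. It is a subalgebra by \eqref{act}. By Lemma~\ref{graded} it is graded, and $\sigma_\lambda\sub M$. The same lemma for $A$, together with Proposition~\ref{extraction}, gives
\begin{equation}\label{sigmaA}
\sigma^A_\mu=M\cap L^A_\mu\qquad\text{for every short weight $\mu$ of }A.
\end{equation}

Let $a\in M\cap L_\lambda$, where $\lambda\in\Lambda\sm\Delta$. If $A$ is orthogonal to $\lambda$, then $x_\lambda(a)$ centralises $E(A,R)$. If not, it conjugates $E(A,R)$ into $H$ by \eqref{sigmaA}. Hence $a\in\sigma_\lambda$.

Thus $\sigma_\lambda=M\cap L_\lambda$ for all $\lambda\ne0$. This proves (L1), (L2) and the claim on tandems. For (L3), note that $\lc{x_\lambda(a)}{e_\alpha}\in M$ for $a\in\sigma_\lambda$, and that $M$ is graded.

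(2) By \eqref{sigmaA}, $\sigma^A_\mu=L(\sigma)\cap L^A_\mu$ is the sum of the $\sigma_\lambda$ over all $\lambda$ that project to $\mu$. Hence $\Gamma_A\le\Gamma(\sigma)$, and the group $F$ generated by the $E_A$ satisfies $D\le F\le E(\sigma)$.

We claim that $g=x_\lambda(a)$, where $\lambda\notin\Delta$ and $a\in\sigma_\lambda$, normalises each $E_A$. If $\lambda$ is not orthogonal to $A$, then $g\in\Gamma_A$. Otherwise $g$ centralises $E(A,R)$ and preserves each $L^A_\mu$, and $\lc g{x^A_\mu(b)}=x^A_\mu(\lc gb)$ by \S\ref{generic}. Since $g$ preserves $L(\sigma)$, it preserves $\sigma^A_\mu$. So it normalises $\Gamma_A$ and $E_A$.

Therefore $F=E(\sigma)$. The remaining claims follow from Lemma~\ref{EA2}(1).
\end{proof}

By Lemma~\ref{Lsigma}(3), every level $\sigma$ is the level of the overgroup $E(\sigma)$. So $E(\sigma)$ is $D$-full for every level $\sigma$, and it determines $\sigma$.

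\section{Tandems in an overgroup}

Let $H$ be an overgroup of level $\sigma$. For a tandem $(y,Y)$ consider the ideal
$$
I(Y)=\{r\in R\colon Y(rR)\le E(\sigma)\}.
$$

\begin{lem}\label{tandem}
Let $(y,Y)$ be a tandem lying in $H$, and let $\m$ be a maximal ideal.
\begin{enumerate}
\item $[y,L(\sigma)]\sub L(\sigma)$.
\item If $f(y,L(\sigma))\not\sub\m$, then $I(Y)\not\sub\m$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{Lsigma}, $L(\sigma)$ is spanned by the elements $\lc g{e_\alpha}$ with $g\in E(\sigma)$ and $\alpha\in\Delta$. Conjugation by $g^{-1}$ preserves $H$, $L(\sigma)$ and the ideal $I(Y)$. So in (1) it suffices to show that $[y,e_\alpha]\in L(\sigma)$, and in (2) we may assume that $s=f(y,e_\alpha)\notin\m$.

The first claim holds since $y\in L(\sigma)+L_0$ and $[L_0,e_\alpha]\sub Re_\alpha$. For the second, choose $A$ containing $\alpha$. By Corollary~\ref{A2cor}(2), $Y(s^3R)\le E_A\le E(\sigma)$, so $s^3\in I(Y)$.
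\end{proof}

\begin{prop}\label{tandemnorm}
If a tandem $(y,Y)$ lies in $H$, then $Y(R)$ normalises $E(\sigma)$.
\end{prop}
\begin{proof}
Let $g=Y(t)$ and $\alpha\in\Delta$, and let $\m$ be a maximal ideal. We claim that
$$
\lc g{e_{-\alpha}}\in L(\sigma)+\m L .
$$
If $f(y,e_{-\alpha})\in\m$, this follows from \eqref{act} and Lemma~\ref{tandem}(1). Otherwise $I(Y)\not\sub\m$ by Lemma~\ref{tandem}(2), so there is $r\in I(Y)$ with $r\equiv t\pmod{\m}$. Then $\lc g{e_{-\alpha}}$ is congruent modulo $\m L$ to $\lc{Y(r)}{e_{-\alpha}}\in L(\sigma)$.

Since $f(\lc g{e_\alpha},\lc g{e_{-\alpha}})=1$, we get $f(\lc g{e_\alpha},L(\sigma))\not\sub\m$ for every $\m$. By Lemma~\ref{tandem}(2), $\lc g{X_\alpha}\le E(\sigma)$. Thus $\lc gD\le E(\sigma)$.

For $h\in E(\sigma)$ the same applies to $h^{-1}gh$, whence $\lc{gh}D\le E(\sigma)$. As $E(\sigma)$ is $D$-full, $\lc g{E(\sigma)}\le E(\sigma)$. Replacing $t$ by $-t$ gives equality.
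\end{proof}

\section{The proofs of Theorems \ref{subnormal} and \ref{normaliser}}

\begin{proof}[Proof of Theorem~\ref{subnormal}]
Let $\sigma=\lev(H)$. By Proposition~\ref{level}, $E(\sigma)=D^{E(\sigma)}\le D^H$. The group $D^H$ is generated by the subgroups $Y(R)$ of certain tandems lying in $H$. So $E(\sigma)\unlhd D^H$ by Proposition~\ref{tandemnorm}.

If $E(\sigma')$ is also a subnormal subgroup of $H$, then $E(\sigma')=E(\sigma)$ by Lemma~\ref{full}, and so $\sigma'=\sigma$. If $H$ is $D$-full, the same lemma gives $H=E(\sigma)$. Together with the remark at the end of \S\ref{seclevel}, this gives the bijection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normaliser}]
The group $S=\Stab_{G(\Phi,R)}(L(\sigma))$ is an overgroup of level $\sigma$ by Lemma~\ref{Lsigma}. For $g\in S$ and $\alpha\in\Delta$ we have $\lc g{e_{-\alpha}}\in L(\sigma)$ and $f(\lc g{e_\alpha},\lc g{e_{-\alpha}})=1$. By Lemma~\ref{tandem}(2), $\lc g{X_\alpha}\le E(\sigma)$. Hence $E(\sigma)=D^S$ is normal in $S$.

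Conversely, let $g$ normalise $E(\sigma)$, and let $\alpha\in\Delta$. Then $y=\lc g{e_\alpha}$ belongs to a tandem lying in $E(\sigma)$, so $[y,L(\sigma)]\sub L(\sigma)$. Being $D$-full, $E(\sigma)$ is generated by the subgroups $Z(R)$ of certain tandems $(z,Z)$ with $z\in L(\sigma)$. By \eqref{act}, it therefore fixes $y$ modulo $L(\sigma)$. If $\beta\in\Delta$ and $(\alpha,\beta)=-1$, then $\lc g{x_\beta(1)}\in E(\sigma)$ takes $y$ to $y\pm\lc g{e_{\alpha+\beta}}$. Hence $\lc g{e_{\alpha+\beta}}\in L(\sigma)$.

Every root of $\Delta$ is such a sum $\alpha+\beta$. Since $g$ normalises $E(\sigma)$, Lemma~\ref{Lsigma}(2) now gives $\lc g{L(\sigma)}\sub L(\sigma)$. The same holds for $g^{-1}$.
\end{proof}

\section{Finishing the proof of Theorem \ref{sandwich}}\label{secfinish}

Uniqueness is contained in Theorem~\ref{subnormal}. Let $\sigma=\lev(H)$. We must prove that $D^H\le E(\sigma)$. Fix $h\in H$ and a component $\Delta_1$ of $\Delta$. For $\beta\in\Delta_1$ put $y^\beta=\lc h{e_\beta}$ and $Y^\beta(t)=\lc h{x_\beta(t)}$. The group $\lc hD$ normalises $E(\sigma)$, and $W(\Delta_1)$ is transitive on $\Delta_1$. So the ideal $I(Y^\beta)$ does not depend on $\beta$. Suppose that it lies in a maximal ideal $\m$. We show that $(**)$ then fails. By Lemma~\ref{tandem},
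\begin{equation}\label{orth}
f(y^\beta,L(\sigma))\sub\m,\qquad[y^\beta,L(\sigma)]\sub L(\sigma)\qquad\text{for all }\beta\in\Delta_1.
\end{equation}

Let $k$ be an algebraic closure of $R/\m$. Let $\mathbf G$ be the simply connected group of type $\Phi$ over $k$, with standard maximal torus $T$ and Lie algebra $L(\Phi,k)$. Lift the image of $h$ in $G(\Phi,k)$ to an element $g\in\mathbf G$. Let $V\le L(\Phi,k)$ be the span of the image of $L(\sigma)$, and let $K\le\mathbf G$ be the stabiliser of $V$. By \eqref{act} and \eqref{orth}, the closed subgroup $K$ contains $x_\alpha(k)$ for $\alpha\in\Delta$ and $\lc g{x_\beta(k)}$ for $\beta\in\Delta_1$. So it contains the tori $S$ and $\lc g{S_1}$, where $S$ and $S_1$ are generated by the images of the coroots of $\Delta$ and $\Delta_1$ respectively.

By \eqref{orth} and the invariance of $f$, the vector $\lc g{h_\beta}=[\lc g{e_\beta},\lc g{e_{-\beta}}]$ is orthogonal to $V$. Since $h_\alpha\in V$ for $\alpha\in\Delta$, we obtain
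\begin{equation}\label{orth2}
f(\lc{cg}{h_\beta},h_\alpha)=0\qquad\text{for all }c\in K,\ \beta\in\Delta_1,\ \alpha\in\Delta .
\end{equation}

Now we use the conjugacy of maximal tori three times. In $K$, it gives $c\in K$ such that $\lc{cg}{S_1}$ and $S$ lie in a common torus. In the centraliser of $S$, it gives an element $z$ centralising $S$ such that $\lc{zcg}{S_1}\le T$. In the centraliser of $S_1$, it gives an element $z_1$ centralising $S_1$ such that $n=zcgz_1$ normalises $T$. Let $w\in W(\Phi)$ be the class of $n$. Since $z$ fixes $h_\alpha$ and $z_1$ fixes $h_\beta$, equation \eqref{orth2} yields
$$
(w\beta,\alpha)\cdot1_k=f(h_{w\beta},h_\alpha)=f(\lc n{h_\beta},h_\alpha)=0 .
$$
Thus $(w\beta,\alpha)\ne\pm1$ for all $\alpha\in\Delta$. By $(*)$ this excludes $w\beta\in\Delta$, and then \eqref{long} shows that $w\beta\in\Delta^\perp$. So $w\Delta_1\sub\Delta^\perp$, contrary to $(**)$. \qed

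\section{The proof of Theorem \ref{sharp}}

\subsection{The condition $(**)$}
Let $\Delta_1$ be a component of $\Delta$, and let $\Delta'=w\Delta_1\sub\Delta^\perp$. We shall find a subsystem $\Psi$ and an element $w'\in W(\Phi)$ such that $\Delta$ and $\Delta'$ are unions of components of $\Psi$, and
$$
w'\Psi=\Psi,\qquad w'\Delta_1=\Delta' .
$$
This suffices. Indeed, let $H$ be generated by $E(\Psi,R)$ and a representative of $w'$. Then $D\unlhd E(\Psi,R)\unlhd H$, so by Lemma~\ref{full} the only $D$-full subgroup of $H$ is $D$. But $D^H$ contains $E(\Delta',R)$, which is nonabelian and centralises $D$. Hence $D^H\ne D$.

If $w'$ exchanges $\Delta_1$ and $\Delta'$ and fixes the rest of $\Delta$, we can take $\Psi=\Delta\cup\Delta'$.

\textbf{Case 1.} $\Phi$ is not of type $E$.

The types $C_l$ and $G_2$ have no two orthogonal long subsystems $A_2$. In the other types, the long roots have the form $\pm v_i\pm v_j$ for an orthonormal basis $\{v_i\}$. Let $J$ be the set of indices that occur in $\Delta_1$. Then $|J|\ge3$, and for suitable signs $s_i$ the system $\Delta_1$ contains $s_iv_i-s_jv_j$ for all distinct $i,j\in J$. So a long root orthogonal to $\Delta_1$ involves no index from $J$. The same holds for $\Delta'$. In particular, at least six indices are needed, which excludes $F_4$. In the types $A_l$, $B_l$ and $D_l$, the element $w$ is a signed permutation. The product of the reflections in the mutually orthogonal roots $v_i-wv_i$, $i\in J$, exchanges $\Delta_1$ and $\Delta'$ and fixes the rest of $\Delta$.

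\textbf{Case 2.} $\Phi=E_l$.

The rank of $\Delta_1$ is at most $l/2$. The subsystems of each of the types $A_2$, $A_3$, $A_4$, $D_4$ form one $W(E_l)$-orbit, and their orthogonal complements are as follows \cite{Dyn,Osh}.
$$
\begin{array}{c|cccc}
 & A_2 & A_3 & A_4 & D_4\\ \hline
E_6 & 2A_2 & 2A_1 & & \\
E_7 & A_5 & A_3+A_1 & & \\
E_8 & E_6 & D_5 & A_4 & D_4
\end{array}
$$

Let $\Delta_1=A_2$. Then $\Psi=\Delta_1\cup\Delta'\cup(\Delta_1\cup\Delta')^\perp$ has type $3A_2$ or $4A_2$, and by $(*)$ the system $\Delta$ is a union of its components. In $E_6$ we have $\Psi=\Delta_1\cup\Delta_1^\perp=\Delta'\cup(\Delta')^\perp$, so $w'=w$ works. In $E_7$ and $E_8$ the Weyl group is transitive on ordered pairs of orthogonal subsystems $A_2$, because all subsystems $A_2$ of $A_5$, and of $E_6$, are conjugate. So some $w'$ exchanges $\Delta_1$ and $\Delta'$, and it preserves $\Psi$.

Let $\Delta_1\ne A_2$. Then $(\Delta_1\cup\Delta')^\perp$ is empty or has type $A_1$ or $2A_1$, so $\Delta=\Delta_1$. Except for $A_3\le E_8$, each of $\Delta$, $\Delta'$ is the only subsystem of its type orthogonal to the other, and so $w$ exchanges them. Finally, $D_5$ has two classes of subsystems $A_3$, with orthogonal complements $2A_1$ and $\emp$. Hence the orbit of an ordered pair of orthogonal subsystems $A_3$ in $E_8$ is determined by the complement of their union. So $(\Delta,\Delta')$ is conjugate to $(\Delta',\Delta)$.

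\subsection{Components of type $A_1$}
It is pointed out in \cite{G2A1} that such components are an obstruction, since $E(2,R)$ need not be normal in $\SL(2,R)$. We need slightly more, and get it from Cohn's standard form \cite{Cohn} and the usual ping-pong argument.

Let $R=\Z[4i]$, and let $\bar D$ be the image of $E(2,R)$ in $\PSL(2,\CC)$. It is generated by the maps $s(z)=-1/z$ and $t_a(z)=z+a$, $a\in R$. We have $s^2=1$ and $st_{\pm1}s=t_{\mp1}st_{\mp1}$. So every element of $\bar D$ can be written as $t_{a_0}st_{a_1}\cdots st_{a_n}$ with $a_j\ne0,\pm1$ for $0<j<n$. Such elements of $R$ satisfy $|a_j|\ge2$.

Let $B$ be the open disc of radius $1/2$ about $2i$. If $n\ge1$, the word above maps $B$ into the open disc of radius $1$ about $a_0$, which does not meet $B$. Nontrivial translations also move $B$ off itself. On the other hand, the matrix
$$
g=\begin{pmatrix}1-12i&-24\\-6&1+12i\end{pmatrix}\in\SL(2,R)
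$$
satisfies $(g(z)-2i)^{-1}=(z-2i)^{-1}-6$. So all its nonzero powers map the complement of $B$ into $B$. Hence $\langle\bar D,g\rangle$ is the free product $\bar D*\Z$.

Let $\{\pm\alpha\}$ be a component of $\Delta$, and let $\varphi\colon\SL(2,\CC)\to G(\Phi,\CC)$ be the corresponding homomorphism. Put $H=\langle D,\varphi(g)\rangle\le G(\Phi,R)$. The other components of $\Delta$ centralise the image of $\varphi$. So conjugation on this image maps $H$ onto $\bar D*\Z$, and hence onto the wreath product $\bar D\wr\Z$. The image of $D$ is one factor of the base group, and the image of $D^H$ is the whole base group. A factor is a proper normal subgroup of the base group. Therefore $D^H$ is not $D$-full. \qed

\section{Special cases}

Let $\Delta$ satisfy $(*)$ again. First we compare $E(\sigma)$ with the usual elementary group.

\begin{prop}\label{EGamma}
In each of the following cases $E(\sigma)=\Gamma(\sigma)$ for every level $\sigma$:
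\begin{enumerate}
\item $\Phi$ is simply laced and all $L_\lambda$, $\lambda\in\Lambda$, have rank one;
\item $R$ has no residue field $\F_2$;
\item $\Delta$ has no component of type $A_2$.
\end{enumerate}
In these cases $\lev(H)_\lambda=\{a\in L_\lambda\colon x_\lambda(a)\in H\}$ for every overgroup $H$.
\end{prop}
\begin{proof}
Let $\lambda\in\Lambda\sm\Delta$, $a\in\sigma_\lambda$, and let $\alpha\in\Delta$ satisfy $(\lambda,\alpha)=-1$. Choose $A$, numbered so that $\alpha=\eps_2-\eps_1$ and $\lambda$ projects to $\eps_1$. By the commutator formula,
$$
\lc{x_\lambda(a)}{x_\alpha(r)}\in X_{21}\,\psi(a,r)\,X_{13}X_{23},\qquad\psi(a,r)=x_{\lambda+\alpha}(r[a,e_\alpha])\,x_{2\lambda+\alpha}(rq_\alpha(a)).
$$
Hence $\psi(a,r)\in E(\sigma)$. By (R2), to get $x_\lambda(a)\in E(\sigma)$ it suffices to show that $x_{2\lambda+\alpha}(q_\alpha(a))\in E(\sigma)$ for one such $\alpha$.

(1) Here $q_\alpha(a)=0$.

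(2) We have $\psi(a,tr)^{-1}\psi(ta,r)=x_{2\lambda+\alpha}\big(r(t^2-t)q_\alpha(a)\big)$, and the elements $t^2-t$ generate the unit ideal.

(3) Choose a subsystem $\{\eps_i-\eps_j\colon1\le i\ne j\le4\}\sub\Delta$ of type $A_3$ not orthogonal to $\lambda$, where $\sum\eps_i=0$. By Lemma~\ref{weights}, we may assume that $\lambda$ projects to $\eps_1+\eps_2$ or to $\eps_1$. In the first case take $\alpha=\eps_3-\eps_2$. Then $(2\lambda+\alpha,\eps_1-\eps_4)=2$, so $x_{2\lambda+\alpha}(q_\alpha(a))\in D$. In the second case take $\alpha=\eps_2-\eps_1$. Then $2\lambda+\alpha$ projects to $\eps_1+\eps_2$. If it lies in $\Lambda\sm\Delta$, the first case applies to it by (L3), and otherwise there is nothing to prove.

The last claim follows from Proposition~\ref{level}.
\end{proof}

All the subsystems in (a)--(d) below satisfy $(*)$ and $(**)$.

\smallskip
(a) \emph{$A_{l-1}\le D_l$ $(l\ge5)$, $D_5\le E_6$, $E_6\le E_7$.} The modules $L_\lambda$ have rank one, and $\Lambda\sm\Delta$ consists of two $W(\Delta)$-orbits. A level is an arbitrary pair of ideals, and Theorem~\ref{sandwich} becomes the main theorem of \cite{GLevi}.

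\smallskip
(b) \emph{$A_5\le E_6$, $D_6\le E_7$, $E_7\le E_8$.} These are the Levi subgroups with extraspecial unipotent radical. Here $\Delta^\perp=\{\pm\theta\}$, and the roots $\gamma$ with $(\gamma,\theta)=1$ form one $W(\Delta)$-orbit. If $V$ is the span of the corresponding $e_\gamma$, then
$$
\bigoplus_{\lambda\in\Lambda\sm\Delta}L_\lambda=V\oplus[e_{-\theta},V]\cong V\otimes R^2 .
$$
Brackets of two elements of this module, and the values of the maps $q_\alpha$ on it, have weights in $\Delta\cup\{0\}$. So the levels are given by the modules $V\otimes M$ with $M\le R^2$. The sandwiches are therefore indexed by \emph{all submodules of $R^2$}.

\smallskip
(c) \emph{$A_2,A_3,D_4\le F_4$.} For $D_4$, a level is a triple of ideals with $I_iI_j\sub I_k$ whenever $\{i,j,k\}=\{1,2,3\}$. The overgroups of $E(B_4,R)$ are those with $I_1=R$. Then $I_2=I_3$, so their sandwiches are indexed by the ideals of $R$. The case of $A_2$ includes all overgroups of $E(B_3,R)$ and of $E(A_2+\widetilde A_2,R)$.

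\smallskip
(d) \emph{$A_2\le G_2$.} A level is a pair of ideals $(I,J)$ such that $a^2\in J$ for all $a\in I$ and $b^2\in I$ for all $b\in J$. For $R=I=J=\F_2$, the group $E(\sigma)$ is perfect, while $\Gamma(\sigma)=G_2(\F_2)$ is not. So $E(\sigma)$ cannot be replaced by $\Gamma(\sigma)$ in Theorem~\ref{sandwich}.

\end{document}
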